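# Infinite spin particles are invisible to local operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that no local operator can detect a massless particle of infinite (continuous) spin, in any spacetime dimension $d\ge3$. The only assumptions are Poincaré covariance, positivity of the energy and local commutativity, together with a polynomial energy bound if the operator is unbounded. Hence these particles occur in no Poincaré covariant superselection sector of any local quantum field theory, and their energy has no local density. In interacting string-localized theories they decouple from everything created by local operators. We also show, without the Bisognano–Wichmann property, that the infinite spin spectrum of a vacuum sector is either empty or equivalent to Lebesgue measure.

## 1. Introduction

Wigner's classification [1] contains massless representations of infinite spin, labelled by a scale $\kappa>0$. No such particle has been observed, and it is an old question whether locality forbids them.

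**Previous results.** Yngvason [2] showed that a Wightman field cannot create these particles from the vacuum. Brunetti, Guido and Longo [3] showed that they can be localized in spacelike cones. Mund, Schroer and Yngvason [4] constructed the corresponding free string-localized fields and asked whether these admit compactly localized observables.

The strongest result so far is due to Longo, Morinelli and Rehren [5]; see also [6]. They proved that the free theory has no such observables. Assuming the Bisognano–Wichmann property, they also excluded infinite spin from the subspace that local operators generate from the vacuum, and from Doplicher–Haag–Roberts sectors with finite statistics. Without that property they found a counterexample containing a continuum of values of $\kappa$.

For interacting theories, these theorems say that the particle cannot be *created* in a bounded region. They leave open that it carries a string-localized charge, as in [7], and is nevertheless *detected* by local observables. Schroer [8] argued perturbatively that infinite spin matter is inert. On the other hand, Schuster and Toro [9] constructed interaction amplitudes and covariant stress tensor matrix elements. They showed that the Weinberg–Witten argument [10] does not apply, and left open whether their matrix elements come from an operator. The particles are known to be absent from perturbative string theory [11].

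**What is new.** Theorem 1 shows that local detection is impossible. It needs no vacuum vector, no localization or statistics of the charge, no modular theory and no scattering theory.

**Idea of the proof.** Consider an infinite spin particle of energy $\omega$. The generators $K$ of the null rotations about its direction of motion satisfy $|K|=\kappa/\omega$, a relation that also underlies [2, 5]. Its energy is therefore a function of $K$, so a translation ahead of the light front can be undone by a superposition of null rotations. But null rotations do not move the light front. The particle thus has an overlap of order one with a superposition of spacelike displaced copies of itself. We show that no local excitation of a finite energy state has such an overlap.

## 2. Setting and results

Let $d\ge3$, $m=d-2$ and $G=\mathrm{Spin}_0(1,d-1)$. Let $U$ be a strongly continuous unitary representation of $\mathbb R^d\rtimes G$ on a separable Hilbert space $\mathcal H$. Write $U(x)=e^{iP\cdot x}$, and assume that the spectrum of $P$ lies in the closed forward cone $\overline V_+$. Put $H=P^0$ and $\mathcal D=\bigcap_n\operatorname{Dom}H^n$.

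We write $A_g=U(g)AU(g)^{-1}$, and $B_\rho$ for the open Euclidean ball of radius $\rho$ about $0\in\mathbb R^d$. For a Schwartz function $f$ put
$$A(f)=\int f(x)A_x\,dx,\qquad \tilde f(p)=\int f(x)e^{ip\cdot x}dx .$$

**Definition.** A linear map $A:\mathcal D\to\mathcal H$ is a *local operator* if the following hold.

1. We have $\mathcal D\subset\operatorname{Dom}A^*$. With $A^\dagger=A^*|_{\mathcal D}$, there are $a,c\ge0$ such that $\|A\phi\|+\|A^\dagger\phi\|\le c\|(1+H)^a\phi\|$.
2. There are $\rho_0>0$ and $\varepsilon=\pm1$ such that $AA_g^\dagger=\varepsilon A_g^\dagger A$, as forms on $\mathcal D$, whenever $gB_{\rho_0}$ is spacelike to $B_{\rho_0}$.

This includes the bounded Bose and Fermi operators of any local net, in any covariant positive energy representation. It also includes compactly smeared Wightman fields with polynomial energy bounds.

### The massless subspace

Let $e$ be the last spatial unit vector, $\ell=(1,e)$ and $x^\pm=x^0\pm x^{d-1}$. For $b\in\mathbb R^m$, the null rotation $N_b\in G$ fixes $\ell$ and acts by
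$$(x^+,x^-,x_\perp)\mapsto(x^++2b\cdot x_\perp+|b|^2x^-,\ x^-,\ x_\perp+bx^-).\tag{1}$$
The boost $\Gamma_\omega$ along $e$ with $\Gamma_\omega\ell=\omega\ell$ satisfies
$$N_b\Gamma_\omega=\Gamma_\omega N_{b/\omega}.\tag{2}$$

Let $\mathcal H_0$ be the spectral subspace of $P$ for $\partial V_+\setminus\{0\}$. By Mackey's imprimitivity theorem, $U|_{\mathcal H_0}$ is induced from a unitary representation $D$ of the stabilizer $G_\ell$ on a Hilbert space $\mathfrak h$. Thus $\mathcal H_0$ consists of functions $\Psi:G\to\mathfrak h$ with
$$\Psi(\Lambda s)=D(s)^{-1}\Psi(\Lambda)\quad(s\in G_\ell),\qquad (U(x,\Lambda_0)\Psi)(\Lambda)=e^{ix\cdot\Lambda\ell}\,\Psi(\Lambda_0^{-1}\Lambda).$$
The squared norm is the integral of $\|\Psi(\Lambda)\|^2$ over $\Lambda\ell=\omega(1,n)$ against $\omega^{m-1}d\omega\,dn$, where $dn$ is the normalized measure on the unit sphere.

Write $D(N_b)=e^{ib\cdot k}$. The operator $|k|$ commutes with $D$, so it defines an operator $S\ge0$ on $\mathcal H_0$ commuting with $U$. For $d=4$, $-S^2$ is the square of the Pauli–Lubanski vector. Put
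$$\mathcal H_\infty=\bigoplus_{\kappa>0}\ker(S-\kappa).$$
This is the closed span of all irreducible infinite spin subrepresentations of $U$. Multiplicities are arbitrary.

### Results

**Theorem 1.** *Let $A$ be a local operator and $\xi,\xi'\in\mathcal H_\infty\cap\mathcal D$. Then*

*(i) $A(f)\xi=0$ whenever $\tilde f\in C_c^\infty(\mathbb R^d\setminus\overline V_+)$;*

*(ii) $\langle\xi',A_x\xi\rangle$ is independent of $x\in\mathbb R^d$.*

So for local operators an infinite spin state is a translation invariant ground state.

By a *local algebra* we mean a unital $*$-algebra $\mathfrak A\subset B(\mathcal H)$ that is invariant under $\operatorname{Ad}U$ and spanned by its self-adjoint local elements. The union of the double cone algebras of a local or graded-local net is an example.

**Corollary 2 (all sectors).** *If a local algebra $\mathfrak A$ acts irreducibly on $\mathcal H$, then $\mathcal H_\infty=0$. The same holds if $\mathfrak A''$ is a factor containing the translations.*

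**Corollary 3 (no local densities).** *Let $T$ be a translation covariant operator-valued distribution such that $T(f)$ is local for $f\in C_c^\infty(\mathbb R^d)$. For $\xi\in\mathcal H_\infty\cap\mathcal D$, the distribution $\langle\xi,T(x)\xi\rangle$ is constant. Its integral over space therefore vanishes or diverges. In particular, for $\xi\neq0$ it never equals the energy $\langle\xi,H\xi\rangle$.*

String-localized and cone-localized Bose theories are covered by the following notion. A *wedge-local theory* is an isotonous, covariant family of von Neumann algebras $M(W)$, indexed by wedges, with $M(W')\subset M(W)'$. It has a $U$-invariant unit vector $\Omega$ that is cyclic for each $M(W)$ and spans $\ker H$. For double cones $O$ put
$$\mathfrak A(O)=\bigcap_{W\supset O}M(W),\qquad \mathfrak A=\bigcup_O\mathfrak A(O),\qquad \mathfrak A(W)=\bigvee_{O\subset W}\mathfrak A(O),\qquad \mathcal H_{\rm loc}=\overline{\mathfrak A\Omega}.$$

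**Corollary 4 (decoupling).** *In any wedge-local theory the following hold.*

*(a) The formula $V(A\Omega\otimes\xi)=A\xi$, for $A\in\mathfrak A$, defines an isometry $V:\mathcal H_{\rm loc}\otimes\mathcal H_\infty\to\mathcal H$, and*
$$AV=V(A\otimes1),\qquad U(g)V=V\,(U(g)\otimes U(g)).$$

*(b) Assume the Bisognano–Wichmann property, namely that the modular group of $(M(W),\Omega)$ is given by the boosts of $W$. Put $\mathfrak N(W)=M(W)\cap\mathfrak A(W)'$. Then $\mathcal H_\infty\subset\overline{\mathfrak N(W)\Omega}$, and the vacuum is a product state on $\mathfrak A(W)$ and $\mathfrak N(W)$.*

By (a), locally created matter evolves in the presence of an infinite spin particle exactly as it does in the vacuum. This is a nonperturbative form of the inertness proposed in [8].

The last result treats continuous families of values of $\kappa$.

**Theorem 5.** *Suppose a local algebra has a cyclic $U$-invariant vector. Then either $S=0$, or the spectral measure of $S$ on $(0,\infty)$ is equivalent to Lebesgue measure.*

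Free finite helicity fields give the first case. The counterexample of [5] gives the second, so Theorem 1 cannot be extended to the whole subspace $S>0$.

These results do not constrain theories without local operators, such as a pure S-matrix theory.

## 3. Local excitations

In the estimates, $c$ and $c_n$ denote constants whose values may change from line to line. Let $|\Lambda|$ be the Euclidean operator norm of the Lorentz matrix of $\Lambda\in G$. Then $|\Lambda^{-1}|=|\Lambda|$, and $(\Lambda p)^0\le|\Lambda|p^0$ for $p\in\overline V_+$. The set $\{|\Lambda|\le L\}$ has Haar measure $O(L^{m})$. Let $\Pi_E$ be the spectral projection for $H\le E$.

Throughout this section, fix a local operator $A$, a future timelike vector $v$, and a function $f$ such that $\tilde f\in C_c^\infty$ is supported in $\{p\cdot v\le-1\}$. Put $C=A(f)$.

We use the standard fact that $C$ maps vectors with momentum in a compact set $\Delta$ to vectors with momentum in $\Delta+\operatorname{supp}\tilde f$. In particular $C$, $C^\dagger$ and their Poincaré transforms preserve the space of bounded energy vectors. Energy-decreasing operators of this kind are the basis of the particle detectors of Araki and Haag [12]. Write $[X,Y]_\varepsilon=XY-\varepsilon YX$.

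**Lemma 6.** *Let $E,L\ge1$ and $\rho\ge0$. Suppose that $g,g'$ have Lorentz parts of norm at most $L$, and that $gB_\rho$ is spacelike to $g'B_\rho$ (an empty condition if $\rho=0$). Then for every $n$,*
$$\|\Pi_E[C_g,C_{g'}^\dagger]_\varepsilon\Pi_E\|\le c_n(EL)^{2a}(1+\rho)^{-n}.$$

*Proof.* The operator is the integral of $f(x)\overline{f(x')}\,\Pi_E[A_{gx},A^\dagger_{g'x'}]_\varepsilon\Pi_E$, with the bracket understood as a form. By the energy bound, this form has norm at most $c(EL)^{2a}$. It vanishes if $|x|,|x'|\le\rho-\rho_0$. The claim follows from the rapid decay of $f$. ∎

The next lemma is a version of Buchholz's estimate [13]. We repeat his argument to control the dependence on the Lorentz transformation.

**Lemma 7.** *There is $j_0$ such that, for $E,L\ge1$, $|\Lambda|\le L$, $t\in\mathbb R$ and $\phi=\Pi_E\phi$,*
$$\int_{\mathbb R^{d-1}}\|C_{((t,\mathbf x),\Lambda)}\phi\|^2d\mathbf x\le c(EL)^{j_0}\|\phi\|^2 .$$

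*Proof.* Write $C(\mathbf x)=C_{((t,\mathbf x),\Lambda)}$. Let $\mathcal K_n$ be the spectral subspace $P\cdot\Lambda v\le n$. Then $\mathcal K_{-1}=0$ and $C(\mathbf x)\mathcal K_n\subset\mathcal K_{n-1}$.

On $\overline V_+$ we have $p^0/(cL)\le p\cdot\Lambda v\le cLp^0$. Hence $\Pi_E\mathcal H\subset\mathcal K_{n_0}\subset\Pi_{E'}\mathcal H$ for some $n_0\le cLE$ and $E'\le cL^2E$. Lemma 6 applies to $C(\mathbf x)$ and $C(\mathbf y)$ with $\rho=|\mathbf x-\mathbf y|/(4L)$, so
$$\gamma:=\sup_{\mathbf x}\int\|\Pi_{E'}[C(\mathbf x),C(\mathbf y)^\dagger]_\varepsilon\Pi_{E'}\|\,d\mathbf y\le c(E'L)^{2a}L^{d-1}.$$

Fix a ball $Z\subset\mathbb R^{d-1}$ and put $q(\phi)=\int_Z\|C(\mathbf x)\phi\|^2d\mathbf x$. We claim that $q(\phi)\le n\gamma\|\phi\|^2$ for $\phi\in\mathcal K_n$ and $0\le n\le n_0$. This is clear for $n=0$.

For the induction step put $\Phi=\int_ZC(\mathbf x)^\dagger C(\mathbf x)\phi\,d\mathbf x$. Then
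$$\|\Phi\|^2=\iint_{Z^2}\langle C(\mathbf x)\phi,[C(\mathbf x),C(\mathbf y)^\dagger]_\varepsilon C(\mathbf y)\phi\rangle+\varepsilon\iint_{Z^2}\langle C(\mathbf y)C(\mathbf x)\phi,C(\mathbf x)C(\mathbf y)\phi\rangle .$$
By Schur's test, the first term is at most $\gamma q(\phi)$ in modulus. By the Cauchy–Schwarz inequality and the induction hypothesis, the second is at most
$$\int_Zq(C(\mathbf x)\phi)\,d\mathbf x\le(n-1)\gamma q(\phi).$$
Thus $q(\phi)^2=\langle\phi,\Phi\rangle^2\le n\gamma\, q(\phi)\|\phi\|^2$, which proves the claim. Take $n=n_0$ and let $Z$ increase to $\mathbb R^{d-1}$. ∎

**Definition.** A vector $\psi$ is *causal* if there are an exponent $j\ge0$ and Borel functions $M_L\ge0$ on $\mathbb R^d$, for $L\ge1$, with the following two properties. First,
$$\sup_t\int M_L(t,\mathbf x)\,d\mathbf x\le cL^j .\tag{3}$$
Second, for every $n$,
$$|\langle\psi,U(g)\psi\rangle|\le c_nL^j\rho^{-n}+M_L(x)\tag{4}$$
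whenever $g=(x,\Lambda)$, $|\Lambda|\le L$, $\rho\ge1$, and $gB_\rho$ is spacelike to $B_\rho$. The exponent $j$ is independent of $n$.

**Proposition 8.** *Let $\eta$ have bounded energy and let $w\in C_c(G)$. Then*
$$\psi=\int_Gw(\Lambda)U(\Lambda)C^\dagger\eta\,d\Lambda$$
*is causal, and its energy lies in a compact subset of $(0,\infty)$.*

*Proof.* The vector $C^\dagger\eta$ has compact momentum support in $\{p\cdot v\ge1\}$. This gives the statement about the energy.

Suppose $|\Lambda|\le L_0$ on $\operatorname{supp}w$, and let $g=(x,\Lambda)$ be as in (4). For $\Lambda_1,\Lambda_2\in\operatorname{supp}w$ put
$$g_1=(0,\Lambda_1),\qquad g_2=(x,\Lambda\Lambda_2),\qquad \eta_i=U(g_i)\eta .$$
Then $\langle\psi,U(g)\psi\rangle$ is the integral, against $\overline{w(\Lambda_1)}w(\Lambda_2)$, of
$$\langle\eta_1,C_{g_1}C_{g_2}^\dagger\eta_2\rangle=\langle\eta_1,[C_{g_1},C^\dagger_{g_2}]_\varepsilon\eta_2\rangle+\varepsilon\langle C_{g_2}\eta_1,C_{g_1}\eta_2\rangle .$$

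The sets $g_1B_{\rho/L_0}\subset B_\rho$ and $g_2B_{\rho/L_0}\subset gB_\rho$ are spacelike separated, and the $\eta_i$ have energy at most $cL$. By Lemma 6, the first term is bounded by $c_nL^{4a}\rho^{-n}$.

The second term is bounded by
$$\tfrac12\|C_{(x,\Lambda\Lambda_2)}U(\Lambda_1)\eta\|^2+\tfrac12\|C_{(-x,\Lambda_1)}U(\Lambda\Lambda_2)\eta\|^2 .$$
Put
$$F_L(x)=\iint_{|\Lambda'|,|\Lambda''|\le L_0L}\|C_{(x,\Lambda')}U(\Lambda'')\eta\|^2\,d\Lambda'\,d\Lambda''.$$
By invariance of Haar measure, the integral of the second term is bounded by
$$M_L(x):=\|w\|_\infty^2\,\big(F_L(x)+F_L(-x)\big).$$
Lemma 7 and the polynomial growth of the Haar volume give (3). ∎

## 4. Superpositions of null rotations

This section uses only the representation $U$. As in the collision theory of massless particles [14], we average over large spheres near the light cone.

For $t,u\in\mathbb R$, $b\in\mathbb R^m$ and a rotation $R\in\mathrm{Spin}(d-1)$, put
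$$g(t,u,b,R)=\big((t,(t+u)Re),\ RN_bR^{-1}\big).$$

**Lemma 9.** *If $u>3\rho$ and $t\ge\rho(1+|b|)^2$, then $g(t,u,b,R)B_\rho$ is spacelike to $B_\rho$.*

*Proof.* By rotation invariance we may take $R=1$. Let $y,y'\in B_\rho$ and $z=(t,(t+u)e)+N_by'-y$. By (1),
$$z^-\le-u+2\sqrt2\rho<0,\qquad z^+\ge2t+u-\sqrt2\rho-\sqrt2\rho(1+|b|)^2>0 .$$
Hence $z\cdot z=z^+z^--|z_\perp|^2<0$. ∎

Fix $\chi\in C_c^\infty(1,2)$ with $\chi\ge0$ and $\int\chi=1$, and put $\hat\chi(s)=\int\chi(\tau)e^{i\tau s}d\tau$.

Call a function $h$ on $\mathbb R^m$ *admissible* if $h(y)=\int\hat h(b)e^{ib\cdot y}db$ with $\hat h$ radial, integrable and compactly supported. Then $h$ is radial, and we write $h(\sigma)$ for its value at $|y|=\sigma$. Put $\|h\|_*=\int|\hat h(b)|(1+|b|)^4db$.

For $r\ge1$, with $dR$ the normalized Haar measure, define
$$T(r,u,h)=r^{m/2}\int dR\int\chi(\tau)\,d\tau\int\hat h(b)\,db\ U\big(g(r\tau,u,b,R)\big).\tag{5}$$
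Writing $U(N_b)=e^{ib\cdot K}$, we have
$$T(r,u,h)=r^{m/2}\int dR\ U(R)\,\hat\chi(rP\cdot\ell)\,e^{-iuP^{d-1}}h(K)\,U(R)^{-1}.\tag{6}$$

For $\psi\in\operatorname{Dom}H^{-m/4}\subset(\ker H)^\perp$, let $\psi_0$ be its component in $\mathcal H_0$. Let $\nu_\psi(d\omega,d\sigma)$ be the joint spectral measure of $(H,S/H)$ in the vector $H^{-m/4}\psi_0$.

**Lemma 10.** *There is a complex constant $J\ne0$ such that, for every $\psi\in\operatorname{Dom}H^{-m/4}$,*
$$\langle\psi,T(r,u,h)\psi\rangle-J\int e^{-iu\omega}h(\sigma)\,d\nu_\psi\longrightarrow0\qquad(r\to\infty).$$
*The convergence is uniform over all $u$ and admissible $h$ with $\|h\|_\infty\le2$ and $|u|+\|h\|_*\le r^{1/4}$.*

*Proof.* **Step 1: a uniform bound.** The operator $e^{-iuP^{d-1}}h(K)$ has norm at most $2$ and commutes with $P\cdot\ell$. By (6) and the Cauchy–Schwarz inequality,
$$|\langle\psi,T\psi'\rangle|\le2\langle\psi,w_r(P)\psi\rangle^{1/2}\langle\psi',w_r(P)\psi'\rangle^{1/2},\qquad w_r(p)=r^{m/2}\int|\hat\chi(r\,p\cdot R\ell)|\,dR .$$
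Let $p\in\overline V_+\setminus\{0\}$, and let $\theta$ be the angle between $Re$ and $\mathbf p$ (or any fixed axis if $\mathbf p=0$). Then
$$p\cdot R\ell\ge p^0(1-\cos\theta)/2\ge p^0\theta^2/\pi^2 .$$
Since $\hat\chi$ decays rapidly,
$$w_r(p)\le c\,r^{m/2}\int_0^\infty(1+rp^0\theta^2)^{-m}\theta^{m-1}d\theta\le c\,(p^0)^{-m/2}.$$
So the forms $T$ are uniformly bounded with respect to the norm $\|H^{-m/4}\,\cdot\,\|$. The same is true of the claimed asymptotic expression.

If $p$ is timelike, then $p\cdot R\ell\ge p^0-|\mathbf p|>0$, so $w_r(p)\to0$. By dominated convergence, the component of $\psi$ in $\mathcal H_0^\perp$ contributes $o(1)$, uniformly in $u$ and $h$. There are no cross terms, since $\mathcal H_0$ reduces $U$.

It remains to treat a subset of $\mathcal H_0$ that is dense in this norm. We take the smooth functions $\Psi:G\to\mathfrak h$ with compact momentum support in $\partial V_+\setminus\{0\}$. They are dense because the smooth vectors of $D$ are dense and $G\to G/G_\ell$ has smooth local sections.

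**Step 2: smooth vectors.** For a unit vector $n$ at angle $\theta$ from $e$, choose a rotation $R_n=\exp(\theta X_n)$ taking $e$ to $n$, with $X_n$ in a fixed bounded subset of the Lie algebra. By (6),
$$\langle\Psi,T\Psi\rangle=r^{m/2}\int dR\int\omega^{m-1}d\omega\int dn\ \hat\chi\big(r\omega(1-\cos\theta)\big)\,I(R,\omega,n),\tag{7}$$
where
$$I=e^{-iu\omega\cos\theta}\int\hat h(b)\,\big\langle\Psi(RR_n\Gamma_\omega),\Psi(RN_{-b}R_n\Gamma_\omega)\big\rangle\,db .$$
Only $\omega$ in a fixed compact subset of $(0,\infty)$ contributes. For these $\omega$ and every Lie algebra element $Y$,
$$\|\Psi(Re^Y\Gamma_\omega)-\Psi(R\Gamma_\omega)\|\le c\|Y\|.$$
This follows from smoothness if $\|Y\|\le1$, and from the boundedness of $\Psi$ otherwise.

By (2) and the equivariance of $\Psi$,
$$\Psi(RN_{-b}R_n\Gamma_\omega)=e^{ib\cdot k/\omega}\,\Psi(Re^Y\Gamma_\omega),\qquad Y=\theta\operatorname{Ad}(N_{-b})X_n .$$
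Here $\|Y\|\le c\theta(1+|b|)^4$. Integrating over $b$ and using $|u|+\|h\|_*\le r^{1/4}$, we obtain
$$I=e^{-iu\omega}\big\langle\Psi(R\Gamma_\omega),h(|k|/\omega)\Psi(R\Gamma_\omega)\big\rangle+O(\theta r^{1/4}).$$
The substitution $z=\theta\sqrt{r\omega}$ shows that the error contributes $O(r^{-1/4})$ to (7).

The main term does not depend on $n$. The same substitution gives, uniformly for the relevant $\omega$,
$$r^{m/2}\int\hat\chi\big(r\omega(1-\cos\theta)\big)\,dn\longrightarrow J\omega^{-m/2}.$$
Here $J$ is a positive multiple of
$$\int_0^\infty\hat\chi(s)s^{m/2-1}ds=\Gamma(m/2)\,e^{i\pi m/4}\int\chi(\tau)\tau^{-m/2}d\tau\ne0 .$$
To check this identity, insert a factor $e^{-\delta s}$ and let $\delta\downarrow0$.

Finally, $Re$ is uniformly distributed on the sphere. The remaining integral over $R$ and $\omega$ is therefore $J\langle\Psi,H^{-m/2}e^{-iuH}h(S/H)\Psi\rangle$, as required. ∎

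**Proposition 11.** *A causal vector $\psi$ with energy in a compact interval $\mathcal I\subset(0,\infty)$ is orthogonal to $\mathcal H_\infty$.*

*Proof.* Fix $\kappa>0$. Choose $\zeta\in C_c^\infty(0,\infty)$ with $0\le\zeta\le1$ and $\zeta(\kappa/\omega)=1$ for $\omega\in\mathcal I$. For large $\lambda$ put
$$h^\circ_\lambda(y)=\zeta(|y|)\,e^{i\lambda\kappa/|y|},\qquad y\in\mathbb R^m .$$
Its Fourier transform is bounded uniformly in $\lambda$. Integration by parts also gives $|\hat h^\circ_\lambda(b)|\le c_n(\lambda/|b|)^n$.

Let $\hat h_\lambda$ be the restriction of $\hat h^\circ_\lambda$ to $|b|\le\lambda^2$. Then $h_\lambda$ is admissible, and
$$\|h_\lambda-h_\lambda^\circ\|_\infty\to0,\qquad\|\hat h_\lambda\|_1\le c\lambda^{2m},\qquad\|h_\lambda\|_*\le c\lambda^{2m+8}.$$

With $j$ as in (3) and (4), fix $N>8m+8j+32$ and put $r=\lambda^N$. Choose $\delta>0$ such that $\beta(\omega)=\sin(\delta\omega)/(\delta\omega)$ is positive on $\mathcal I$. We evaluate
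$$\Theta_\lambda=\frac1{2\delta}\int_{\lambda-\delta}^{\lambda+\delta}\langle\psi,T(r,u,h_\lambda)\psi\rangle\,du$$
in two ways.

**By causality.** For large $\lambda$, every group element occurring in (5) satisfies the hypotheses of Lemma 9 with $\rho=\lambda/4$. Its Lorentz part has norm at most $L=c\lambda^4$. So (4) applies.

For fixed $t=r\tau$, the map $(u,R)\mapsto(t+u)Re$ carries $du\,dR/(2\delta)$ to a measure on $\mathbb R^{d-1}$ with density at most $cr^{-m}$. By (3) and (4),
$$|\Theta_\lambda|\le c_n\,\lambda^{2m+4j}\big(r^{m/2}\lambda^{-n}+r^{-m/2}\big).$$
The second term tends to zero by the choice of $N$. The first does so when $n$ is large. Hence $\Theta_\lambda\to0$.

**By Lemma 10.** The hypotheses on $u$ and $h_\lambda$ hold for large $\lambda$, so
$$\Theta_\lambda=J\int\beta(\omega)\,\zeta(\sigma)\,e^{i\lambda(\kappa/\sigma-\omega)}\,d\nu_\psi(\omega,\sigma)+o(1).$$

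The integral on the right therefore tends to zero, and so do its Cesàro means in $\lambda$. By dominated convergence, those means tend to
$$\int_{\{\omega\sigma=\kappa\}}\beta(\omega)\,d\nu_\psi .$$
Since $\beta>0$ on $\mathcal I$, we get $\nu_\psi\{\omega\sigma=\kappa\}=0$. That is, $\psi\perp\ker(S-\kappa)$. ∎

## 5. Proofs of Theorem 1 and its corollaries

**Proof of Theorem 1.** (i) For each $p\notin\overline V_+$ there is a future timelike $v$ with $p\cdot v<-1$. By a partition of unity, we may therefore assume that $C=A(f)$ is as in Section 3.

Let $\eta$ have bounded energy. By Propositions 8 and 11, the vector $\int w(\Lambda)U(\Lambda)C^\dagger\eta\,d\Lambda$ is orthogonal to $\mathcal H_\infty$ for every $w\in C_c(G)$. Letting $w$ run through an approximate identity gives
$$\langle\eta,C\xi\rangle=\langle C^\dagger\eta,\xi\rangle=0 .$$
Such $\eta$ are dense, so $C\xi=0$.

(ii) The function $x\mapsto\langle\xi',A_x\xi\rangle$ is bounded and continuous. By (i), its Fourier spectrum lies in $\overline V_+$. The operator $A^\dagger$ is also local, and (i) applied to $A^\dagger$ and $\xi'$ shows that the spectrum lies in $-\overline V_+$. A function with spectrum in $\{0\}$ is a polynomial, and a bounded polynomial is constant. ∎

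For bounded $A$, both statements extend by density to all of $\mathcal H_\infty$.

**Proof of Corollary 2.** Let $\mathfrak M=\mathfrak A''$ be a factor containing the translations, and suppose $\xi\in\mathcal H_\infty$ is a unit vector. By linearity and $\sigma$-weak continuity, (i) and (ii) hold for every element of $\mathfrak M$.

By (ii), the support projection $s\in\mathfrak M$ of the state $\langle\xi,\cdot\,\xi\rangle$ commutes with the translations. Let $X\in s\mathfrak Ms$ and let $f$ be as in (i). Then $X(f)$ lies in $s\mathfrak Ms$ and annihilates $\xi$. Since $\xi$ is separating for $s\mathfrak Ms$, we get $X(f)=0$. The same holds for $X^*$, so $X_x=X$ by the argument for (ii).

Thus $U(x)s$ is central in the factor $s\mathfrak Ms$, and $\xi$ is an eigenvector of $P$. But $P$ has no eigenvectors in $\mathcal H_0$. ∎

**Proof of Corollary 3.** By (ii), the distribution is translation invariant, hence constant. Moreover $0<\langle\xi,H\xi\rangle<\infty$ if $\xi\ne0$. ∎

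**Proof of Corollary 4.** Spacelike separated double cones lie in complementary wedges, so $\mathfrak A$ is a local algebra. We use two standard consequences of Lorentz covariance and $\ker H=\mathbb C\Omega$:

- For spacelike $y$, the operators $U(ty)$ converge weakly to the projection onto $\mathbb C\Omega$ as $t\to\infty$.
- The only vectors invariant under the boosts of a wedge are the multiples of $\Omega$.

(a) Let $A\in\mathfrak A(O)$. Choose a wedge $W$ and a spacelike $y$ with $O+ty\subset W'$ for all $t\ge0$. For $X,Y\in M(W)$,
$$\langle X\Omega,A_{ty}Y\Omega\rangle=\langle Y^*X\Omega,U(ty)A\Omega\rangle\longrightarrow\langle X\Omega,Y\Omega\rangle\langle\Omega,A\Omega\rangle .$$
So $A_{ty}\to\langle\Omega,A\Omega\rangle1$ weakly. By (ii), $\langle\xi',A\xi\rangle=\langle\Omega,A\Omega\rangle\langle\xi',\xi\rangle$ for $\xi,\xi'\in\mathcal H_\infty$. Replacing $A$ by $B^*A$ gives
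$$\langle B\xi',A\xi\rangle=\langle B\Omega,A\Omega\rangle\langle\xi',\xi\rangle .$$
Thus $V$ is a well-defined isometry, and the intertwining relations follow from its definition. By strong continuity, $V(A\Omega\otimes\xi)=A\xi$ also holds for $A\in\mathfrak A''$.

(b) By the Reeh–Schlieder argument, both $\mathfrak A(W)\Omega$ and $\mathfrak A(W')\Omega$ are dense in $\mathcal H_{\rm loc}$. Both algebras are boost invariant. By Takesaki's theorem [15], they are each other's commutants on $\mathcal H_{\rm loc}$, and there is a vacuum-preserving conditional expectation $M(W)\to\mathfrak A(W)$.

This expectation maps $\mathfrak N(W)$ into the centre of $\mathfrak A(W)$. The centre is trivial, because its elements are fixed by the modular group, which consists of boosts. This proves the product property.

Now let $\Delta$ be the modular operator of $(M(W),\Omega)$, and let $\xi\in\mathcal H_\infty\cap\operatorname{Dom}\Delta^{1/2}$. Such vectors are dense in $\mathcal H_\infty$. By modular theory (see [16]), the operator
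$$F:Y\Omega\mapsto Y\xi,\qquad Y\in M(W)',$$
is closable, and $\overline F$ is affiliated with $M(W)$.

Let $A\in\mathfrak A(W)$ be entire analytic for the modular group. Then there is $A'\in\mathfrak A(W')$ with $A'\Omega=A\Omega$, and (a) gives $A'\xi=A\xi$. For $Y\in M(W)'$ it follows that
$$FAY\Omega=FYA'\Omega=YA'\xi=YA\xi=AFY\Omega .$$
These $A$ form a weakly dense $*$-subalgebra of $\mathfrak A(W)$, so $\overline F$ is affiliated with $\mathfrak N(W)$. Hence $\xi=\overline F\Omega\in\overline{\mathfrak N(W)\Omega}$. ∎

## 6. Proof of Theorem 5

Let $\Omega$ be the cyclic invariant vector. Let $A\in\mathfrak A$ be self-adjoint and local, and let $f=\partial_0^df_0$ with $f_0\in C_c^\infty(\mathbb R^d)$ real. Then $A(f)$ is self-adjoint and local, with some radius $\rho$ and sign $\varepsilon$. The vector
$$\psi=A(f)\Omega=\tilde f(P)A\Omega$$
lies in $\operatorname{Dom}H^{-m/4}$, and such vectors are total in $(\ker H)^\perp$. It therefore suffices to show that the spectral measure of $S$ in $\psi_0$, restricted to $(0,\infty)$, is zero or equivalent to Lebesgue measure.

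If $gB_\rho$ is spacelike to $B_\rho$, locality gives
$$\langle\psi,U(g)\psi\rangle=\varepsilon\,\overline{\langle\psi,U(g)\psi\rangle}.$$
Fix $u>3\rho$ and an admissible $h$ with $\hat h$ real. By Lemma 9 and (5), the same identity holds with $T(r,u,h)$ in place of $U(g)$ once $r$ is large. Letting $r\to\infty$ and using Lemma 10, we get
$$\int\big(Je^{-iu\omega}-\varepsilon\bar Je^{iu\omega}\big)h(\sigma)\,d\nu_\psi(\omega,\sigma)=0 .\tag{8}$$

Disintegrate $d\nu_\psi=d\nu_\sigma(\omega)\,d\mu(\sigma)$, where the $\nu_\sigma$ are probability measures on $(0,\infty)$. The functions $h$ in (8) are uniformly dense in the real space $C_0([0,\infty))$. Take first rational $u$ and then use continuity in $u$. We find that for $\mu$-almost every $\sigma$,
$$\int\big(Je^{-iu\omega}-\varepsilon\bar Je^{iu\omega}\big)\,d\nu_\sigma(\omega)=0\qquad\text{for all }u>3\rho .$$

The left side is the Fourier transform of the measure $J\nu_\sigma-\varepsilon\bar J\check\nu_\sigma$ on $\mathbb R$, where $\check\nu_\sigma$ is the reflection of $\nu_\sigma$. This measure is nonzero, since its two parts live on disjoint half-lines.

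By the theorems of F. and M. Riesz [17], a nonzero finite measure on $\mathbb R$ whose Fourier transform vanishes on a half-line is equivalent to Lebesgue measure. Hence, for $\mu$-almost every $\sigma$, the measure $\nu_\sigma$ is equivalent to Lebesgue measure on $(0,\infty)$.

For a Borel set $Z\subset(0,\infty)$,
$$\nu_\psi\{\omega\sigma\in Z\}=\int_{\sigma>0}\nu_\sigma(Z/\sigma)\,d\mu(\sigma).$$
If $\mu((0,\infty))=0$, this vanishes for every $Z$. Otherwise it vanishes exactly when $Z$ is Lebesgue null. This measure has the same null sets as the spectral measure of $S$ in $\psi_0$, which proves the theorem. ∎
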